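\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\def\Om{\Omega}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\dv{\operatorname{div}}
\newcommand\osc{\operatorname*{osc}}
\newcommand\loc{{\rm loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasilinear Riccati type equations]
{A solvability criterion for quasilinear Riccati type equations with arbitrary distributional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the distributions $\sigma$ for which the problem
\[
-\dv\cA(x,\nabla u)=|\nabla u|^q+\sigma \ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
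\]
has a weak solution. The operator is of $p$-Laplace type with small BMO coefficients,
$\Om\subset\RR^n$ is Reifenberg flat, $1<p\le n$, and $q>p$. Let $s=q/(q-p+1)$. The criterion is that
$\sigma\in L^1_\loc+W^{-1,s'}_\loc$ and that
$\langle\sigma,|\varphi|^s\rangle\le c\int|\nabla\varphi|^s$ for all test functions $\varphi$.
These conditions are necessary with an explicit $c$ and sufficient with a small $c$. The inequality is
one-sided: we require no lower bound on $\sigma$ and no integrability up to the boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the solvability of the Dirichlet problem
\begin{equation}\label{Ric}
\left\{\begin{array}{rcll}
-\dv\cA(x,\nabla u)&=&|\nabla u|^q+\sigma&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
for a real distribution $\sigma$ on a bounded domain $\Om\subset\RR^n$, $n\ge2$.
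The Carath\'eodory function $\cA:\RR^n\times\RR^n\to\RR^n$ is differentiable in $\xi\ne0$ and, for some
$p>1$ and $\Lambda\ge1$, satisfies
\begin{gather}
|\cA(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad |\nabla_\xi\cA(x,\xi)|\le\Lambda|\xi|^{p-2},\label{growth}\\
(\cA(x,\xi)-\cA(x,\xi'))\cdot(\xi-\xi')\ge\Lambda^{-1}(|\xi|^2+|\xi'|^2)^{\frac{p-2}2}|\xi-\xi'|^2 .
\label{mono}
\end{gather}
The model is the $p$-Laplacian. Throughout, $q>p$ and
\[
s=\frac q{q-p+1},\qquad s'=\frac q{p-1},\qquad p'=\frac p{p-1},\qquad \alpha=\frac{q-p}{q-p+1}.
\]
We also assume throughout that $s<n$. Since $s<p$, this is automatic when $p\le n$.

\medskip\noindent{\bf Necessary conditions:} Suppose that the equation in \eqref{Ric} has a
distributional solution $u\in W^{1,q}_\loc(\Om)$. Then clearly
\begin{equation}\label{diffuse}
\sigma\in L^1_\loc(\Om)+W^{-1,s'}_\loc(\Om),
\end{equation}
and Young's inequality gives the upper form bound
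\begin{equation}\label{form}
\langle\sigma,|\varphi|^s\rangle\le c\int_\Om|\nabla\varphi|^s\,dx\qquad
\text{for all }\varphi\in C_0^\infty(\Om);
\end{equation}
see \cite{HMV,Ph1,NP}. The equation imposes no lower bound of this kind.

\medskip\noindent{\bf Known sufficient conditions:} For measures, the capacitary approach began with
Hansson, Maz'ya and Verbitsky \cite{HMV} in the case $p=2$. It was extended to quasilinear operators in
\cite{Ph1,Ph2,NP1,NP2}. There the hypothesis is placed on the total variation $|\sigma|$, and it is sharp
for nonnegative measures with compact support. Oscillating data were treated by Mengesha and Phuc
\cite{MP2} in Morrey spaces.

The closest result to ours is that of Nguyen and Phuc \cite{NP}. For $q>p$ they characterize, up to
constants, the data that admit a solution with $|\nabla u|^q\,dx$ dominated by the capacity
${\rm Cap}_{1,s}$. These are the distributions $\dv{\bf f}$ with $|{\bf f}|^{s'}dx$ dominated by the same
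capacity. Such data satisfy \eqref{form} with an absolute value on the left, so this class of solutions
misses many admissible data.

When $q=p$, an exponential substitution links \eqref{Ric} to an equation of Schr\"odinger type. Jaye,
Maz'ya and Verbitsky \cite{JMV1,JMV2} used this link to obtain local solutions from \eqref{form} together
with a lower form bound; see also \cite{AP}. No such substitution is available for $q>p$.

\medskip\noindent{\bf Main results:} We show that \eqref{diffuse} and \eqref{form} alone decide
solvability. The elementary direction is recorded first, with a reformulation of \eqref{form} of the type
found for $s=2$ in \cite{JMV1}.

\begin{theorem}\label{nec}
If the equation in \eqref{Ric} has a solution in $W^{1,q}_\loc(\Om)$, then \eqref{diffuse} holds, and
\eqref{form} holds with $c=C_0:=(s-1)^{s-1}\Lambda^s$.

A distribution $\sigma$ as in \eqref{diffuse} satisfies \eqref{form} with $c=((s-1)/K)^{s-1}$ if and only
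if there are a vector field $F\in L^{s'}_\loc(\Om)$ and a locally finite measure $\mu$ such that
\begin{equation}\label{rep}
\sigma=-\dv F-\mu,\qquad \mu\ge K|F|^{s'}.
\end{equation}
\end{theorem}

Our main theorem is the converse.

\begin{theorem}\label{main}
Let $1<p<q$ and $s<n$, and let $\cA$ satisfy \eqref{growth}--\eqref{mono}. There is
$\delta=\delta(n,p,q,\Lambda)>0$ with the following property. If $\Om$ is $(\delta,R_0)$-Reifenberg flat
and $[\cA]_{R_0}\le\delta$, then there is $c_0=c_0(n,p,q,\Lambda,{\rm diam}(\Om)/R_0)>0$ such that, for
every $\sigma$ satisfying \eqref{diffuse} and \eqref{form} with $c=c_0$, problem \eqref{Ric} has a
distributional solution $u\in W^{1,q}_\loc(\Om)\cap C(\overline\Om)$.
\end{theorem}

The hypotheses on $\Om$ and $\cA$ are those of \cite{NP}.

\begin{definition}
A domain $\Om$ is $(\delta,R_0)$-Reifenberg flat if, for all $x_0\in\partial\Om$ and $r\le R_0$, some unit
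vector $e$ satisfies
\[
B_r(x_0)\cap\{(x-x_0)\cdot e>\delta r\}\subset B_r(x_0)\cap\Om\subset\{(x-x_0)\cdot e>-\delta r\}.
\]
With the supremum taken over all balls $B\subset\RR^n$ of radius at most $R_0$, we put
\[
[\cA]_{R_0}=\sup_B\fint_B\,\sup_{\xi\ne0}\,|\xi|^{1-p}\Big|\cA(x,\xi)-\fint_B\cA(y,\xi)\,dy\Big|\,dx .
\]
\end{definition}

For $\sigma$ as in \eqref{diffuse}, let
\[
\lambda_1(\sigma)=\inf\Big\{\int_\Om|\nabla\varphi|^s\,dx:\ \varphi\in C_0^\infty(\Om),\
\langle\sigma,|\varphi|^s\rangle=1\Big\}\in[0,\infty].
\]
By Theorems \ref{nec} and \ref{main}, the problem with datum $\lambda\sigma$, $\lambda>0$, is solvable if
$\lambda\le c_0\lambda_1(\sigma)$ and unsolvable if $\lambda>C_0\lambda_1(\sigma)$. In particular, whether
small multiples of $\sigma$ are admissible depends on $p$, $q$ and $\cA$ only through the number $s$.

Theorem \ref{main} is the combination of the next two results. A \emph{supersolution} with datum $\sigma$
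is a continuous function $u\in W^{1,q}_\loc$ whose \emph{defect}
\[
\nu_u:=-\dv\cA(x,\nabla u)-|\nabla u|^q-\sigma
\]
is a nonnegative measure. We write $[u]_\alpha$ for the H\"older seminorm of order $\alpha$.

\begin{theorem}\label{super}
Under the hypotheses of Theorem \ref{main}, there is a supersolution $u\in C^\alpha(\overline\Om)$ with
$u=0$ on $\partial\Om$ and $[u]_\alpha\le C(n,p,q,\Lambda)$.
\end{theorem}

\begin{theorem}\label{dense}
Under the same hypotheses, every supersolution in $C^\alpha(\overline\Om)$ that vanishes on $\partial\Om$
is a uniform limit of solutions of \eqref{Ric} belonging to $W^{1,q}_\loc(\Om)\cap C(\overline\Om)$.
\end{theorem}

\begin{remark}\rm
Once $K$ is large, \emph{every} field $F\in L^{s'}_\loc(\Om)$ is allowed in \eqref{rep}. For instance,
$F=\theta k^{s-1}\cos(kx_1)e_1$ shows that
\[
\sigma_k=k^s(\theta\sin kx_1-K\theta^{s'})
\]
is admissible for all $k,\theta>0$. If $K\theta^{s'-1}<1$ and $k$ is large, then neither $\sigma_k^+$ nor
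$-\sigma_k$ is admissible, by Theorem \ref{nec}. So no sufficient condition in terms of $\sigma^+$, or of
a norm of $\sigma$, can cover these data.
\end{remark}

\begin{remark}\rm
The constant $c_0$ is not explicit, and we do not treat $q\le p$ or $s\ge n$. The solutions need not lie in
$W^{1,q}_0(\Om)$, since $\sigma$ need not lie in $L^1(\Om)+W^{-1,s'}(\Om)$. For the data of \cite{NP},
that paper gives a solution with more regularity. Theorem \ref{dense} reflects the known non-uniqueness of
distributional solutions \cite{ADP,DP}.
\end{remark}

The difficulty is that $|\nabla u|^q$ depends on $F$ nonlocally, while it can be compensated only on the
support of $\mu$. If $F$ is small in a Morrey norm of exponent less than $s'$, we move $|\nabla u|^q$ onto
$|F|^{s'}$ at the cost of a small additional flux (Lemma \ref{transport}). On the cubes where this
smallness fails, $\mu$ is large enough to produce local supersolutions with a deep well. These are glued in
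by taking minima. The defect is then removed by Perron's method in a H\"older class, followed by a Baire
category argument like those used for differential inclusions \cite{DM,DS}.

\section{Proof of Theorem \ref{nec}}

\begin{proof}[{\bf Proof of Theorem \ref{nec}}]
For a Lipschitz function $\varphi\ge0$ and $c=((s-1)/K)^{s-1}$,
\begin{equation}\label{young}
\sup_{\xi\in\RR^n}\big\{\xi\cdot\nabla(\varphi^s)-K|\xi|^{s'}\varphi^s\big\}=c\,|\nabla\varphi|^s
\quad\text{a.e.}
\end{equation}
Hence \eqref{rep} implies \eqref{form}. A solution $u$ gives \eqref{diffuse}, and it gives \eqref{rep} with
$F=\cA(x,\nabla u)$, $\mu=|\nabla u|^q$ and $K=\Lambda^{-s'}$.

Now assume \eqref{diffuse} and \eqref{form}. By mollification, \eqref{form} holds for Lipschitz $\varphi$
with compact support. Choose $0\le\varphi_i\in C_0^\infty(\Om)$ such that the functions $m_i=\varphi_i^s$
are sequentially dense among the nonnegative functions in $C^1_c(\Om)$. Consider the convex set of all
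$y\in\RR^k$ for which some bounded $F$ satisfies
\[
y_i\le\int\big(F\cdot\nabla m_i-K|F|^{s'}m_i\big)dx,\qquad 1\le i\le k .
\]
Its closure contains $(\langle\sigma,m_i\rangle)_{i\le k}$. Otherwise, separation and \eqref{young} would
give $a_i\ge0$ such that $\varphi=(\sum a_im_i)^{1/s}$ violates \eqref{form}. So some $F_k$ satisfies these
inequalities with $y_i=\langle\sigma,m_i\rangle-1/k$. By Young's inequality, $\{F_k\}$ is bounded in
$L^{s'}_\loc$. A weak limit $F$ satisfies $\sigma\le-\dv F-K|F|^{s'}$, which is \eqref{rep}.
\end{proof}

We collect here some consequences of the representation \eqref{rep}. For such data, all continuous
$W^{1,q}$ functions with compact support are admissible test functions. We denote by
$\mathcal H^{n-s}_\infty$ the Hausdorff content.

\begin{lemma}\label{basic}
Let $\sigma=-\dv F-\mu$ in an open set, with $F\in L^{s'}_\loc$ and $\mu\ge0$ locally finite.
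\begin{enumerate}
\item[(a)] For all supersolutions $u$, the measures $|\nabla u|^qdx$ and $\nu_u$ are locally bounded in
terms of local norms of $F$ and $\mu$.
\item[(b)] The minimum of two supersolutions is a supersolution.
\item[(c)] Let $u_j$ be supersolutions with data $-\dv F_j-\mu$, where $F_j\to F$ in $L^{s'}_\loc$. If
$u_j\to u$ locally uniformly, then $\nabla u_j\to\nabla u$ in $L^p_\loc$ and $u$ is a supersolution with
datum $\sigma$.
\item[(d)] Assume also \eqref{diffuse}. For Borel subsets $E$ of a fixed compact set, $\nu_u(E)\to0$ as
$\mathcal H^{n-s}_\infty(E)\to0$, uniformly over all supersolutions $u$. Moreover, $\mu$ vanishes on sets
of zero ${\rm Cap}_{1,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test with $\zeta^s$, where $\zeta$ is a cut-off function, and use Young's inequality.

For (b), let $T=\min\{1,(v-u)_+/\tau\}$ and $\varphi\ge0$. Test the inequality for $u$ with $T\varphi$ and
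that for $v$ with $(1-T)\varphi$, and add. Since
$(\cA(x,\nabla u)-\cA(x,\nabla v))\cdot\nabla T\le0$, the claim follows as $\tau\to0$.

In (c), the $u_j$ are bounded in $W^{1,q}_\loc$ by (a), and $-\dv(\cA(x,\nabla u_j)-F_j)$ are locally
bounded measures. Testing with $\zeta(u_j-u)$ and using \eqref{mono} gives the convergence of the gradients
(cf.\ \cite{BM}). Fatou's lemma gives the rest.

In (d) we may take $E$ compact. A finite cover of $E$ by balls yields a Lipschitz function
$0\le\zeta\le1$, equal to $1$ on $E$, for which $\int|\nabla\zeta|^s$ and $|\{\zeta>0\}|$ are small. Then
$\nu_u(E)\le\int\cA(x,\nabla u)\cdot\nabla\zeta-\langle\sigma,\zeta\rangle$, which is small by (a) and
\eqref{diffuse}. Similarly $\mu(E)\le\int F\cdot\nabla\zeta-\langle\sigma,\zeta\rangle$, and for a set of
zero capacity we may let $\zeta\to0$ in $W^{1,s}$.
\end{proof}

\section{Proof of Theorem \ref{super}}

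The change of variables
\[
u\mapsto r^{-\alpha}u(x_0+rx),\qquad F\mapsto r^{s-1}F(x_0+rx),\qquad \mu\mapsto r^s\mu(x_0+rx)
\]
preserves the equation if $\cA$ is replaced by $r^{s-1}\cA(x_0+rx,r^{\alpha-1}\xi)$. It also preserves
$\Lambda$, $\delta$, $K$ and $[u]_\alpha$. We fix
\[
t=\frac{p'+s'}2,\qquad \gamma=\min\Big\{s-(s-1)t,\ \frac{s-1}2\Big\}>0,
\]
and note that $(s-1)t<s<n$.

Up to the end of Proposition \ref{solver}, $D$ is a $(\delta,R)$-Reifenberg flat domain with
${\rm diam}(D)\le2$, $R\le1$ and $[\cA]_R\le\delta$. Constants may depend on $n,p,q,\Lambda,R$. Gradients
and data are extended by zero outside $D$. For $\eta>0$ and $\kappa\ge0$ we put
$\omega(\rho)=\eta+\kappa\rho^\gamma$ and
\[
\|g\|_\omega=\sup_{x\in\RR^n,\ 0<\rho\le2}\ \frac{\rho^{s-1}}{\omega(\rho)}
\Big(\fint_{B_\rho(x)}|g|^t\chi_D\Big)^{1/t}.
\]

From the nonlinear Calder\'on--Zygmund theory we need only the standard interior and boundary comparison
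estimate; see \cite{MP1,MP2} and also \cite[Section 2]{Ph2}.

\begin{lemma}\label{comp}
There is $C_*=C_*(n,p,\Lambda)>1$ such that, for each $\epsilon>0$, the following holds with some
$\delta=\delta(n,p,\Lambda,\epsilon)>0$. Let $w\in W^{1,p}(D)$ solve $\dv\cA(x,\nabla w)=\dv H$, and let
$B$ be a ball of radius at most $R/C_*$. Assume that $C_*B\subset D$ or that $w\in W_0^{1,p}(D)$. If
\[
\fint_{C_*B}|\nabla w|^p\le\lambda^p\quad\text{and}\quad\fint_{C_*B}|H|^{p'}\le\delta\lambda^p,
\]
then some vector field $V$ satisfies $|V|\le C_*\lambda$ and $\fint_B|\nabla w-V|^p\le\epsilon\lambda^p$.
\end{lemma}

Let $w\in\psi+W^{1,p}_0(D)$ solve $\dv\cA(x,\nabla w)=\dv H$, and let $h\ge|H|$ belong to $L^{p'}(D)$.
With ${\bf M}$ the Hardy--Littlewood maximal operator, set
\begin{equation}\label{Gamma}
U=|\nabla w|^{p-1},\qquad \Gamma=\big({\bf M}[(U+h)^{p'}]\big)^{1/p'},\qquad O_\lambda=\{\Gamma>\lambda\}.
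\end{equation}
Let $\lambda_0=C\|U+h\|_{L^{p'}}$, where $C$ is so large that for $\lambda\ge\lambda_0$ the set $O_\lambda$
lies within distance $1$ of $D$ and contains no ball of radius $R$. For such $\lambda$ we cover $O_\lambda$
by Whitney balls $B$. Writing $B^*=2C_*B$, we arrange that the balls $3B^*$ lie in $O_\lambda$ and have
bounded overlap, and that a fixed dilate of $B$ meets $\RR^n\setminus O_\lambda$.

The following estimate is of the type introduced in \cite{CP}. There is $A=A(n,p,\Lambda)>1$ such that,
for any $\epsilon>0$, if $\delta$ and $c_\epsilon$ are small then
\begin{equation}\label{level}
\fint_{B^*}(h^{p'}+|\nabla\psi|^p)\le c_\epsilon\lambda^{p'}
\quad\Longrightarrow\quad |B\cap O_{A\lambda}|\le\epsilon|B|.
\end{equation}
The term $|\nabla\psi|^p$ may be omitted when $B^*\subset D$.

To see this, note that $\fint_{B^*}U^{p'}\le C\lambda^{p'}$. Apply Lemma \ref{comp} on $2B$ to $w$ if
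$B^*\subset D$, and otherwise to $w-\psi$. The latter solves an equation with flux
$H+\cA(x,\nabla w-\nabla\psi)-\cA(x,\nabla w)$, whose modulus is at most
$h+\epsilon'U+C_{\epsilon'}|\nabla\psi|^{p-1}$ for any $\epsilon'>0$. We obtain $U+h\le C\lambda+g$ on
$2B$, with $\lambda^{-p'}\fint_{2B}g^{p'}$ as small as we wish. For large $A$ we have
$B\cap O_{A\lambda}\subset\{{\bf M}(g^{p'}\chi_{2B})>\lambda^{p'}\}$, and the weak type inequality gives
\eqref{level}.

We use \eqref{level} twice, with $\epsilon$ depending only on $n,p,q,\Lambda$. This fixes $\delta$. The
first use is a variant of the Morrey estimates in \cite{MP1,MP2}.

\begin{lemma}\label{morrey}
We have $\|\Gamma\|_\omega\le C\|g\|_\omega$, where $g=h+|\nabla\psi|^{p-1}$.
\end{lemma}

\begin{proof}
Fix $B_\rho(y)$ with $\rho\le2$. Let ${\bf w}(x)=\max\{|x-y|,\rho\}^{-a}$ with $a=n-(s-1)t/4$. This is an
$A_1$ weight with a uniform constant. By \eqref{level}, for some $\vartheta>0$ and all
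$\lambda\ge\lambda_0$,
\[
{\bf w}(O_{A\lambda})\le C\epsilon^\vartheta{\bf w}(O_\lambda)
+{\bf w}(\{{\bf M}(g^{p'})>c\lambda^{p'}\}).
\]
Multiply by $\lambda^t$, sum over $\lambda=A^j\lambda_0$ with $0\le j\le J$, absorb the first term, and let
$J\to\infty$. Since $t>p'$, the weighted maximal theorem gives
\[
\int_D\Gamma^t\,{\bf w}\le C\lambda_0^t+C\int_D g^t\,{\bf w}.
\]
The energy estimate gives $\lambda_0\le C\omega(1)\|g\|_\omega$. Since $a>n-(s-1-\gamma)t$, summation over
dyadic annuli bounds the right side by $C\|g\|_\omega^t\,\omega(\rho)^t\rho^{n-(s-1)t-a}$. The left side is
at least $\rho^{-a}\int_{B_\rho(y)\cap D}\Gamma^t$.
\end{proof}

By Morrey's lemma, a bound $\|\Gamma\|_\omega+\||\nabla\psi|^{p-1}\|_\omega\le C$ implies that $w-\psi$ is
continuous, vanishes on $\partial D$, and satisfies
\begin{equation}\label{holder}
|(w-\psi)(x)-(w-\psi)(y)|\le C\omega(|x-y|)^{\frac1{p-1}}|x-y|^\alpha .
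\end{equation}

The second use of \eqref{level} is a gradient estimate with an \emph{arbitrary} weight $m$. The price is a
small term containing $\nabla m$. For $\Theta\ge0$ put
\[
\Psi(\lambda)=\lambda\min\{1,\lambda/\Theta\},\qquad \Phi(\lambda)=\lambda^{s'-1}\Psi(\lambda),
\]
where $\Psi(\lambda)=\lambda$ if $\Theta=0$.

\begin{lemma}\label{transport}
Suppose that $\big(\fint_{B_\rho}(U+h)^{p'}\big)^{1/p'}\le\varkappa\rho^{1-s}$ for all balls $B_\rho$. Then
for every Lipschitz function $m\ge0$ with compact support in $D$,
\begin{equation}\label{key}
\int m\,\Phi(\Gamma)\le C\int m\,\Phi(h)+C\varkappa^{s'-1}\int\Psi(\Gamma)|\nabla m|,
\end{equation}
with $C$ independent of $\Theta$.
\end{lemma}

\begin{proof}
Let $B$ be a Whitney ball of $O_\lambda$ that meets $D$, and let $r$ be its radius. The hypothesis and the
weak type inequality give $\inf_B\Gamma\le C\varkappa r^{1-s}$. Thus
\begin{equation}\label{radius}
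r\le C(\varkappa/\lambda)^{s'-1}.
\end{equation}
If $B^*\not\subset D$, then $m$ vanishes on a fixed portion of $3B^*$, and so
$\int_Bm\le Cr\int_{3B^*}|\nabla m|$.

Let now $B^*\subset D$, and put $h_\lambda=h\chi_{\{h>c\lambda\}}$ with $c$ small. By \eqref{level},
\[
|B\cap O_{A\lambda}|\le\epsilon|B|+C\lambda^{-p'}\int_{B^*}h_\lambda^{p'}.
\]
Let $\overline m$ be the mean of $m$ over $B^*$, and let ${\bf I}_1$ be the Riesz potential of order one.
We use Poincar\'e's inequality and the bound $\overline m\le m+C{\bf I}_1(|\nabla m|\chi_{B^*})$ on $B^*$ to
get
\begin{align*}
\int_{B\cap O_{A\lambda}}m&\le\overline m\,|B\cap O_{A\lambda}|+Cr\int_{B^*}|\nabla m|\\
&\le\epsilon\int_{B^*}m+\frac C{\lambda^{p'}}\int_{B^*}m\,h_\lambda^{p'}
+C\int_{B^*}|\nabla m|\Big(r+\frac{{\bf I}_1(h^{p'}\chi_{B^*})}{\lambda^{p'}}\Big).
\end{align*}
Since $s'>p'$, we can choose $b$ with $p'-1<b<\min\{p',s'-1\}$. On $B^*$,
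\[
{\bf I}_1(h^{p'}\chi_{B^*})\le C\int_0^{Cr}\min\{\Gamma,\varkappa\rho^{1-s}\}^{p'}d\rho
\le C\,\Gamma^{p'-b}\varkappa^b\,r^{1-b(s-1)} .
\]
Put $\vartheta=b+1-p'\in(0,1)$. We now use \eqref{radius} and the fact that $\Gamma>\lambda$ on $3B^*$, and
sum over all Whitney balls. This gives
\[
\lambda^{s'}\!\int_{O_{A\lambda}}\!m\le C\epsilon\lambda^{s'}\!\int_{O_\lambda}\!m
+C\lambda^{s'-p'}\!\int m\,h_\lambda^{p'}
+C\varkappa^{s'-1}\!\int_{O_\lambda}\!\Gamma^{1-\vartheta}\lambda^\vartheta|\nabla m| ,
\]
where the first constant is the overlap of the cover. Multiply by $\min\{1,\lambda/\Theta\}$ and sum over
$\lambda=A^j\lambda_0$ as before. Since $\Phi(A\lambda)\le A^{s'+1}\Phi(\lambda)$, the first term is
absorbed for small $\epsilon$, and the other two are geometric series. We obtain \eqref{key} with the extra
term $C\Phi(\lambda_0)\int m$. This is bounded by the last term of \eqref{key}, because
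$\int m\le C\int|\nabla m|$ and $\lambda_0\le C\min\{\varkappa,\inf_D\Gamma\}$.
\end{proof}

For a measure $f\ge0$, define the Wolff potentials
\[
{\bf W}^rf(x)=\int_0^r\Big(\frac{f(B_\rho(x))}{\rho^{n-s}}\Big)^{s'-1}\frac{d\rho}\rho,\qquad
{\bf W}={\bf W}^\infty .
\]
If $f$ is finite and ${\bf W}f$ is bounded, Wolff's inequality \cite{AH} and the theorem of Maz'ya and
Verbitsky \cite{MV} give ${\bf I}_1f\in L^{s'}$ and
\begin{equation}\label{MV}
{\bf I}_1[({\bf I}_1f)^{s'}]\le C\|{\bf W}f\|_\infty\,{\bf I}_1f\quad\text{a.e.}
\end{equation}

The next proposition treats fields $F$ with small Morrey norm. The function $v$, above which the gradient
term is switched off, is needed only in Section \ref{last}.

\begin{proposition}\label{solver}
There are constants $K_1$ and $C$ such that, for every small $\epsilon_1>0$, the following holds with some
$\kappa_*>0$. Let $\eta+\kappa\le\kappa_*$. Let $F\in L^{s'}(D)$ and
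$\psi\in W^{1,p}(D)\cap C(\overline D)$, and let $f\ge0$ be a measure on $D$. Assume that
\[
\|F\|_\omega\le1,\quad \||\nabla\psi|^{p-1}\|_\omega\le1,\quad
f(B_\rho)\le\omega(\rho)\rho^{n-s}\ \text{for all balls},\quad {\bf W}f\le\kappa_* .
\]
Let $v\in C(\overline D)$ or $v\equiv+\infty$. Then there is
$w\in(\psi+W^{1,p}_0(D))\cap W^{1,q}_\loc(D)$ such that
\begin{equation}\label{weq}
-\dv\cA(x,\nabla w)=\beta|\nabla w|^q-\dv F-\theta K_1|F|^{s'}\chi_{\{|F|>\eta\}}-f .
\end{equation}
Here $\beta$ and $\theta$ are functions with values in $[0,1]$, with $\beta=1$ on $\{w<v\}$ and $\beta=0$
on $\{w>v\}$. Moreover, $\||\nabla w|^{p-1}\|_\omega\le C$, estimate \eqref{holder} holds, and the right
side of \eqref{weq} equals $-\dv(F+G)-f$ with $\|G\|_\omega\le C\epsilon_1$.
\end{proposition}

\begin{proof}
Write $f=\dv F_0$ with $|F_0|\le C{\bf I}_1f$, and put $h_0=C{\bf I}_1f+\eta$ on $D$. Then
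$\|h_0\|_\omega\le C$. Indeed, let $f_1$ be the restriction of $f$ to $B_{2\rho}$. On $B_\rho$, Hedberg's
inequality gives
\[
{\bf I}_1f\le C\omega(\rho)^{1/s}({\bf M}f_1)^{1/s'}+C\omega(\rho)\rho^{1-s},
\]
and Kolmogorov's inequality applies since $t<s'$. From $m\le C{\bf I}_1|\nabla m|$ and \eqref{MV} we also
get
\begin{equation}\label{h0}
\int m\,h_0^{s'}\le C(\kappa_*+\eta^{s'-1})\int h_0|\nabla m|
\end{equation}
for $m$ as in Lemma \ref{transport}.

\smallskip\noindent{\bf Step 1:} Let $\phi_k$ be standard mollifiers, and fix $k$. The set
$\mathcal K=\{G:\|G\|_\omega\le1\}$ is convex and weakly compact in $L^t(D)$. For $G\in\mathcal K$ let
$w\in\psi+W_0^{1,p}(D)$ solve
\[
\dv\cA(x,\nabla w)=\dv(F+F_0+G*\phi_k).
\]
Define $\Gamma$ by \eqref{Gamma} with $h=|F|+h_0+|G*\phi_k|$. Lemma \ref{morrey} gives
$\|\Gamma\|_\omega\le C$, so Lemma \ref{transport} applies with $\varkappa=C\kappa_*$. By \eqref{key} with
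$\Theta=0$ and \eqref{h0}, for a suitable $K_1$ and small $\kappa_*$,
\[
2\int m\Gamma^{s'}\le K_1\int m\big(|F|^{s'}\chi_{\{|F|>\eta\}}+|G*\phi_k|^{s'}\big)
+\epsilon_1\int\Gamma|\nabla m|.
\]
Since $|\nabla w|^q\le\Gamma^{s'}$, it follows that
\begin{equation}\label{dual}
\int m|\nabla w|^q\le\int m\,b+\epsilon_1\int\Gamma|\nabla m|,
\end{equation}
where
\[
b=K_1|F|^{s'}\chi_{\{|F|>\eta\}}+\big(K_1|G*\phi_k|^{s'}-\Gamma^{s'}\big)_+ .
\]
Let $\mathcal S(G)$ be the convex set of fields $\widetilde G$ such that
\[
|\widetilde G|\le\epsilon_1\Gamma,\qquad -\dv\widetilde G=\beta|\nabla w|^q-\theta b\quad\text{in }D,
\]
for some $\beta,\theta$ as in the statement. For small $\epsilon_1$ it lies in $\mathcal K$.

The set $\mathcal S(G)$ is not empty. The distributions $\theta b-\dv\widetilde G$, with $0\le\theta\le1$
and $|\widetilde G|\le\epsilon_1\Gamma$, form a weakly compact convex set with support function
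$m\mapsto\int m_+b+\epsilon_1\int\Gamma|\nabla m|$. By \eqref{dual} for $m_+$ and the Hahn--Banach theorem,
this set contains $\chi_{\{w<v\}}|\nabla w|^q$.

The graph of $\mathcal S$ is weakly closed. Suppose $G_j\rightharpoonup G$. Then
$G_j*\phi_k\to G*\phi_k$ uniformly. Hence $w_j\to w$ in $W^{1,p}$ and, by \eqref{holder}, uniformly. Also
$\Gamma_j\to\Gamma$ in measure and $b_j\to b$ in $L^1$. The right side of \eqref{key} tends to $0$ as
$\Theta\to\infty$, uniformly in $j$. So $\Gamma_j^{s'}$ is locally equi-integrable and
$|\nabla w_j|^q\to|\nabla w|^q$ in $L^1_\loc$. It remains to take weak$^*$ limits of $\beta_j$ and
$\theta_j$.

By the Kakutani--Fan theorem \cite{Fan}, there is $G\in\mathcal S(G)$.

\smallskip\noindent{\bf Step 2:} The function $\Gamma$ is an $A_1$ weight with a uniform constant
\cite{CR}. At the fixed point we therefore have
\[
|G*\phi_k|\le C\epsilon_1{\bf M}\Gamma\le C\epsilon_1\Gamma .
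\]
For small $\epsilon_1$ the second term of $b$ then vanishes. Also, the contribution of $G*\phi_k$ to
\eqref{key} can be absorbed on the left. Letting $\Theta\to\infty$, we see that $\Gamma^{s'}$ is locally
equi-integrable, now uniformly in $k$.

Let $k\to\infty$ along a subsequence. The functions $w$ converge uniformly by \eqref{holder}. Their
gradients converge in $L^p_\loc$ as in Lemma \ref{basic}(c), and hence in $L^q_\loc$. Taking weak limits of
$\beta$, $\theta$ and $G$ finishes the proof.
\end{proof}

After rescaling, Proposition \ref{solver} applies on every ball of radius at most $R_0$, with constants
depending only on $n,p,q,\Lambda$.

We next remove the smallness of $F$. Let $F\in L^{s'}(\RR^n)$ have compact support. For a dyadic cube $Q$
of side $\ell(Q)$, let $B_Q$ be the concentric ball of radius $r_Q=n\ell(Q)$. Only cubes with $r_Q\le R_0$
are considered. Put
\[
a(g,Q)=\ell(Q)^{s-1}\Big(\fint_Q|g|^t\Big)^{1/t},\qquad
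[g]_*=\sup_{B_\rho}\rho^{s-1}\Big(\fint_{B_\rho}|g|^t\Big)^{1/t}.
\]
The threshold $\eta_0>0$ in the next definition will be chosen below.

\begin{definition}
A dyadic cube $Q$ is \emph{rich} if there is a measurable set $S\subset Q$ such that $a(F\chi_S,Q)=\eta_0$
and $a(F\chi_S,Q')\le\eta_0$ for all dyadic $Q'\subset Q$.
\end{definition}

By H\"older's inequality, a rich cube satisfies
\begin{equation}\label{mass}
\int_Q|F|^{s'}\ge\eta_0^{s'}\ell(Q)^{n-s}.
\end{equation}

\begin{lemma}\label{poor}
If $E$ contains all rich subcubes of a dyadic cube $P$, then $a(F\chi_{E^c},P)\le\eta_0$.
\end{lemma}

\begin{proof}
Otherwise $g=F\chi_{E^c}\chi_{\{|F|\le j\}}$ satisfies $a(g,P)>\eta_0$ for some $j$. As $g$ is bounded,
there is a minimal dyadic $Q\subset P$ with $a(g,Q)>\eta_0$. Some subset $S$ of $Q\cap\{g\ne0\}$ then shows
that $Q$ is rich. Hence $g=0$ on $Q$, a contradiction.
\end{proof}

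On a rich cube, $K|F|^{s'}$ is large enough to create a well.

\begin{lemma}\label{well}
There are positive constants $\eta_1,d,C,C_1,L$, depending only on $n,p,q,\Lambda$ and with
$1\le C_1\le L^\alpha$ and $L\geq 2$, such that the following holds if $K\ge K_1+C\eta_0^{-s'}$. Let $Q$ be
rich, and let $F'$ satisfy $|F'|\le|F|$ and $[F'\chi_{B_Q}]_*\le\eta_1$. Then there is a supersolution
$w_Q$ in $B_Q$, with datum $-\dv F'-K|F|^{s'}$, such that
\begin{gather*}
w_Q=0\ \text{ on }\partial B_Q,\qquad w_Q\le-5d\,r_Q^\alpha\ \text{ on }\overline Q,\qquad
[w_Q]_\alpha\le C_1d,\\
\osc_{B_\rho\cap B_Q}w_Q\le d\rho^\alpha\quad\text{for all balls }B_\rho\text{ with }\rho\le r_Q/L .
\end{gather*}
\end{lemma}

\begin{proof}
Rescale $B_Q$ to the unit ball, so that $\ell=\ell(Q)=1/n$ and $\overline Q\subset B_{1/2}$. Let
$S'=S\cap\{|F|\ge\eta_0\ell^{1-s}/2\}$. This set carries at least half of $\int_S|F|^t$. For $\kappa\le1$
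and a small constant $c$, put $f=c\kappa\eta_0^{-t}|F|^t\chi_{S'}$. Richness gives
\[
f(Q)\ge c'\kappa,\qquad f(B_\rho)\le\kappa\rho^{n-s+\gamma},\qquad f\le C\eta_0^{-s'}|F|^{s'}.
\]
In particular ${\bf W}f\le C\kappa^{s'-1}$. Apply Proposition \ref{solver} to $F'$ and $f$, with
$\eta=\eta_1\le\kappa$, $\psi=0$ and $v=+\infty$. It gives a supersolution $w_Q$ with the required datum
and with $[w_Q]_\alpha\le C\tau$, where $\tau=\kappa^{1/(p-1)}$.

Let $z\in W_0^{1,p}(B_1)$ solve $\dv\cA(x,\nabla z)=f$. Then $z\le0$, and $[z]_\alpha\le C\tau$ by Lemma
\ref{morrey}. Put $m=-\max_{\partial B_{3/4}}z$. The maximum principle gives $z\le-m$ on $B_{3/4}$. Test the
equation with a cut-off function whose gradient is supported near $\partial B_{3/4}$, where $z$ solves the
homogeneous equation. The Caccioppoli and Harnack inequalities give $f(Q)\le Cm^{p-1}$. Hence
$z\le-c''\tau$ on $\overline Q$.

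Subtracting the two equations, we find
\[
\int(\cA(x,\nabla w_Q)-\cA(x,\nabla z))\cdot\nabla(w_Q-z)\le C(\eta_1/\kappa+\epsilon_1)\tau^p .
\]
By \eqref{mono} and the two H\"older bounds, $\|w_Q-z\|_\infty\le c''\tau/2$ once
$\eta_1/\kappa+\epsilon_1$ is small. We fix $\epsilon_1$, then $\kappa$, and put $d=c''\tau/10$. Finally we
take $\eta_1$ small and $L$ large, so that the oscillation bound follows from \eqref{holder}.
\end{proof}

Decreasing $\eta_1$, we may assume that $[w]_\alpha\le d/2$ whenever $w$ is given by Proposition
\ref{solver} on a ball with $\omega\equiv\eta_1$. By Lemma \ref{poor}, we may and do take $\eta_0$ so small
that
\begin{equation}\label{small}
[F\chi_{B\setminus E}]_*\le\eta_1
\end{equation}
whenever $B$ is a ball of radius $r\le R_0$ and $E$ contains all rich cubes $Q$ that meet $B$ and have
$r_Q\le r/L$. From now on $K$ is as in Lemma \ref{well}.

\begin{proposition}\label{glue}
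Let $D$ be a bounded open set, let $\mu\ge K|F|^{s'}$ in $D$, and let $v\in C(\overline D)$ or
$v\equiv+\infty$. Let $\mathcal Q$ be a family of rich cubes containing all sufficiently small rich cubes
that meet $\overline D$, and let $E$ be its union. Suppose that $w_0\in C(\overline D)$ satisfies
$[w_0]_\alpha\le d/2$ and is a supersolution in $D\cap\{w_0<v\}$ with datum $-\dv(F\chi_{E^c})-\mu$.

Then there is $w\in C(\overline D)$ which is a supersolution in $D\cap\{w<v\}$ with datum $-\dv F-\mu$. It
satisfies $[w]_\alpha\le C_2d$, where $C_2=C_1+C_1^2$, and
\begin{equation}\label{depth}
0\le w_0(x)-w(x)\le C_1d\,\sup\big(\{0\}\cup\{r_Q^\alpha:Q\in\mathcal Q,\ x\in B_Q\}\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $r_*>0$. Let $E_*$ be the union of all rich cubes with $r_Q<r_*$, and put
$F_*=F\chi_{E_*^c}$. There are finitely many rich cubes with $r_Q\ge r_*$. For such a cube, let $E_Q$ be
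the union of $E_*$ and of all rich cubes $Q'$ with $r_{Q'}\le r_Q/L$. By \eqref{small}, Lemma \ref{well}
gives a function $w_Q$ for $F'=F\chi_{E_Q^c}$. We claim that there is a supersolution $z_Q$ in $B_Q$, with
datum $-\dv F_*-K|F|^{s'}$, such that
\begin{equation}\label{zQ}
w_Q-d\,r_Q^\alpha\le z_Q\le w_Q,\qquad [z_Q]_\alpha\le C_2d .
\end{equation}

\smallskip\noindent{\bf Step 1:} We first describe one gluing operation. Let $g$ be defined on the closure
of an open set $O$, with $[g]_\alpha\le C_1d$. Take finitely many cubes $Q$ such that $B_Q$ meets $O$,
$z_Q$ has been constructed, and $\osc_{B_Q\cap O}g\le d\,r_Q^\alpha$. Set
\[
c_Q=\sup_{B_Q\cap O}g+3d\,r_Q^\alpha,\qquad
\widehat g(x)=\min\Big\{g(x),\ \min_{Q:\ x\in B_Q}(z_Q(x)+c_Q)\Big\}.
\]
Lemma \ref{well} and \eqref{zQ} give the following three facts in $\overline O$:
\begin{enumerate}
\item[(i)] $z_Q+c_Q<g$ on $\overline Q$;
\item[(ii)] $z_Q+c_Q>g$ at the points of $B_Q$ within distance $C_1^{-1/\alpha}r_Q$ of $\partial B_Q$;
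\item[(iii)] $z_Q+c_Q\ge g-C_1d\,r_Q^\alpha$ on $B_Q$.
\end{enumerate}

We check that $[\widehat g]_\alpha\le C_2d$ by bounding $\widehat g(y)-\widehat g(x)$ from above. This is
immediate if $\widehat g(x)=g(x)$, so let $\widehat g(x)=z_Q(x)+c_Q$. If $|x-y|<C_1^{-1/\alpha}r_Q$, then
$y\in B_Q$ by (ii), and we use $[z_Q]_\alpha\le C_2d$. Otherwise (iii) gives
\[
\widehat g(y)-\widehat g(x)\le g(y)-g(x)+C_1d\,r_Q^\alpha\le C_2d\,|x-y|^\alpha .
\]

By (ii), near any point $x$ the function $\widehat g$ is the minimum of those functions which attain the
minimum at $x$. By (i), $g$ is among them only if $x$ lies outside the chosen closed cubes. So Lemma
\ref{basic}(b) shows that $\widehat g$ is a supersolution near $x$, provided that $g$ is one near $x$ in
this last case.

\smallskip\noindent{\bf Step 2:} We prove the claim by induction on the size of $Q$. Apply Step 1 to
$g=w_Q$ and the rich cubes $Q'$ with $r_*\le r_{Q'}\le r_Q/L$, if there are any, and put $z_Q=\widehat g$.
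Outside these cubes $F'=F_*$, so $z_Q$ is a supersolution with the required datum. Since
$C_1\le L^\alpha$, (iii) gives \eqref{zQ}.

\smallskip\noindent{\bf Step 3:} Apply Step 1 to $g=w_0$ and the cubes of $\mathcal Q$ with $r_Q\ge r_*$.
For small $r_*$ we have $F\chi_{E^c}=F_*$ in $D$ outside these cubes. The resulting function $w_*$
satisfies \eqref{depth} and the H\"older bound, and it is a supersolution in $D\cap\{w_*<v\}$ with datum
$-\dv F_*-\mu$. Applying \eqref{mass} to the maximal cubes of $E_*$, we get
$|E_*|\le r_*^s\eta_0^{-s'}\int|F|^{s'}$. Hence $F_*\to F$ in $L^{s'}$ as $r_*\to0$. The Arzel\`a--Ascoli
theorem and Lemma \ref{basic}(c) now give $w$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{super}}]
Assume that ${\rm diam}(\Om)=1$. First let $F\in L^{s'}$ have compact support in $\Om$, and let
$x_0\in\partial\Om$. We shall use Proposition \ref{solver} with
\[
D=\Om,\quad\kappa=0,\quad f=0,\quad v=+\infty,\quad \psi=\kappa_0|x-x_0|^\alpha .
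\]
Since $(s-1)t<n$, we can fix $\eta$ and then $\kappa_0$ so small that
$\||\nabla\psi|^{p-1}\|_\omega\le1$ and the resulting solution has H\"older seminorm at most $d/2$.

Let $\mathcal Q$ consist of the rich cubes with $L'\ell(Q)\le\min\{1,{\rm dist}(x_0,Q)\}$, and let $E$ be
their union. Here $L'\ge n/R_0$ is so large that $C_1d\,r_Q^\alpha\le\psi$ on $B_Q$ for such cubes. As
$x_0\notin{\rm supp}\,F$, the family contains all sufficiently small rich cubes. Lemma \ref{poor}, summed
over dyadic annuli around $x_0$, gives $[F\chi_{\Om\setminus E}]_*\le C(L')\eta_0$. We now fix $\eta_0$ so
that this is at most $\eta$. Then we fix $K$ as in Lemma \ref{well} and at least as large as the constant
$K_1$ for $D=\Om$. Both depend only on $n,p,q,\Lambda,R_0$.

Apply Proposition \ref{solver} to $F\chi_{E^c}$, and then Proposition \ref{glue}. We obtain a
supersolution $w$ in $\Om$, with datum $-\dv F-K|F|^{s'}$, such that $[w]_\alpha\le C_2d$. By
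\eqref{depth}, $0\le w\le\psi$ on $\partial\Om$. In particular $w(x_0)=0$.

Put $c_0=((s-1)/K)^{s-1}$, and write $\sigma$ as in \eqref{rep}. Let $\Om_j\Subset\Om$ exhaust $\Om$, and
let $\{x_i\}$ be dense in $\partial\Om$. Let $u_j$ be the minimum of the functions just constructed for
$F\chi_{\Om_j}$ and the points $x_1,\dots,x_j$. It is a supersolution with datum
$-\dv(F\chi_{\Om_j})-\mu$, and $[u_j]_\alpha\le C_2d$. Also $u_j(x_i)=0$ for $i\le j$. A subsequence
converges uniformly, and by Lemma \ref{basic}(c) the limit is the required supersolution.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dense}}\label{last}

We keep the representation \eqref{rep} and the constants $\eta_0$, $K$ just fixed. The main step is to show
that a supersolution which is minimal in a H\"older class has no defect at points where the H\"older
constraint is far from active.

\begin{lemma}\label{perron}
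Let $N\ge N_0(n,p,q,\Lambda)$, and let $P\subset\overline\Om$ be a closed set containing $\partial\Om$.
Suppose that $u$ minimizes $\int_\Om u\,dx$ among the supersolutions that have $[u]_\alpha\le N$ and given
values on $P$. Then $\nu_u(Y)=0$, where
\[
Y=\big\{x\in\Om\setminus P:\ |u(y)-u(x)|\le\tfrac N4|y-x|^\alpha\text{ for all }y\in\overline\Om\big\}.
\]
\end{lemma}

\begin{proof}
Fix a compact set $Y'\subset Y$, an open set $\Om'$ with $Y'\subset\Om'\Subset\Om\setminus P$, and
$\epsilon>0$. We work in $\Om'$ and set $F=0$ outside it.

There is a compact set $\Sigma\subset\Om'$ on which $F$ is essentially bounded and such that
\begin{equation}\label{Sigma}
\mu(\Om'\setminus\Sigma)<\epsilon,\qquad \lim_{r\to0}\ \sup_{\RR^n}{\bf W}^r(\mu|_\Sigma)=0 .
\end{equation}
Indeed, by Lemma \ref{basic}(d) and \cite{Da}, $\mu|_{\Om'}$ has a density with respect to a nonnegative
measure $\mu_0\in W^{-1,s'}$. By Wolff's inequality, ${\bf W}^r\mu_0\to0$ $\mu_0$-a.e.\ as $r\to0$. By
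Egorov's theorem we can choose $\Sigma$ on which this convergence is uniform and on which $F$ and the
density are bounded. Comparison with a nearest point of $\Sigma$ gives
${\bf W}^r(\mu|_\Sigma)\le C\sup_\Sigma{\bf W}^{2r}(\mu|_\Sigma)$, and \eqref{Sigma} follows.

Let $\mathfrak m=(|\nabla u|^q+|F|^{s'})\chi_{\Om'}\,dx$. Let $\eta_2>0$ be a small number, chosen below
and independent of $r$ and $\epsilon$. Call a ball $B_\rho$ \emph{heavy} if $\rho\le3r$ and
$\mathfrak m(B_\rho)\ge\eta_2\rho^{n-s}$. Let $\mathcal E_r$ be the union of the balls $10^4B$ with $B$
heavy. Vitali's lemma gives
\[
|\mathcal E_r|\le Cr^s\mathfrak m(\Om')/\eta_2,\qquad
\mathcal H^{n-s}_\infty(\mathcal E_r)\le C\mathfrak m(\mathcal E_r)/\eta_2 .
\]
Hence $\mathfrak m(\mathcal E_r)\to0$ as $r\to0$, and $\nu_u(Y'\cap\mathcal E_r)\to0$ by Lemma
\ref{basic}(d).

We shall prove that, for small $r$, for $x_0\in Y'\setminus\mathcal E_r$ and $B=B_r(x_0)$,
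\begin{equation}\label{local}
\nu_u(\tfrac12B\setminus\mathcal E_r)\le\mu(B\setminus\Sigma)
+C\eta_2^{-1}\mathfrak m(\mathcal E_r\cap4B).
\end{equation}
Summing over a cover of $Y'\setminus\mathcal E_r$ with bounded overlap and letting $r\to0$, we then get
$\nu_u(Y')\le C\epsilon$. This proves the lemma.

\smallskip\noindent{\bf Step 1:} We replace $u$ by a majorant with small Morrey norm. Since
$x_0\notin\mathcal E_r$, all heavy balls centered in $3B$ have radius less than $r/1000$. Select disjoint
balls $B_i=B_{\rho_i}(x_i)$ among them, so that each of them meets a $B_i$ of at least half its radius. For
a small constant $\kappa_0$, put
\[
\varrho(x)=\sup_i\,(10\rho_i-|x-x_i|)_+,\qquad
g(x)=\kappa_0\sup_i\,\rho_i^{\alpha-1}(20\rho_i-|x-x_i|)_+ ,
\]
both being zero if there is no such ball. Then $\varrho$ is $1$-Lipschitz and
$g\ge\frac12\kappa_0\varrho^\alpha$. For $x\in3B$,
\begin{equation}\label{heavy}
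B_\rho(x)\text{ heavy}\quad\Longrightarrow\quad\varrho(x)\ge3\rho .
\end{equation}
With a mollifier $\phi$ supported in $B_{1/2}(0)$, let
\[
u_\varrho(x)=\int u(x+\varrho(x)z)\phi(z)\,dz .
\]
We claim that, for $y\in2B$ and $\rho\le cr$,
\begin{equation}\label{psimorrey}
\int_{B_\rho(y)}|\nabla u_\varrho|^q\le C\eta_2\rho^{n-s},\qquad
\int_{B_\rho(y)}|\nabla g|^q\le C\kappa_0^q\rho^{n-s}.
\end{equation}

The maps $x\mapsto x+\varrho(x)z$ are uniformly bi-Lipschitz. If $\varrho(y)\le2\rho$, the first integral
is thus at most $C\mathfrak m(B_{3\rho}(y))$. If $\varrho(y)>2\rho$, then
$|\nabla u_\varrho|\le C\fint_{B_{2\varrho(y)}(y)}|\nabla u|$ on $B_\rho(y)$. By \eqref{heavy}, the larger
ball is not heavy in either case. This gives the first bound.

In the definition of $g$, the terms with $\rho_i\ge\rho$ have gradient at most $\kappa_0\rho^{\alpha-1}$.
For the other terms, consider $B_{C'\rho}(y)$ with $C'$ a large constant. If this ball is not heavy, they
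contribute at most
\[
C\kappa_0^q\sum_{B_i\subset B_{C'\rho}(y)}\rho_i^{n-s}\le C\kappa_0^q\,\mathfrak m(B_{C'\rho}(y))/\eta_2
\le C\kappa_0^q\rho^{n-s}.
\]
If it is heavy, then $g>20\kappa_0\rho^\alpha$ on $B_\rho(y)$ by \eqref{heavy}, and they do not affect the
supremum. This proves \eqref{psimorrey}.

Put $\psi=u_\varrho+2g$ and $\psi'=u_\varrho+g$. Fix $\kappa_0=\kappa_0(n,p,q,\Lambda)$ small, and let
$\eta_2\le\kappa_0^q$. Then \eqref{psimorrey} gives $[|\nabla\psi|^{p-1}\chi_B]_*\le\eta_1$, and
$[\psi']_\alpha\le1$ on $2B$.

Let $x\in2B$ with $\varrho=\varrho(x)>0$. The ball $B_\varrho(x)$ is not heavy. Averaging over balls of
radius $\vartheta\varrho$, with $\vartheta\le1/2$, and using Poincar\'e's inequality, we get
\[
\osc_{B_{\varrho/2}(x)}u\le\big(2N\vartheta^\alpha+C\vartheta^{-n}\eta_2^{1/q}\big)\varrho^\alpha .
\]
Choose $\vartheta$ and then $\eta_2$ small, depending on $N$. Then $|u-u_\varrho|\le g$, so that
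\begin{equation}\label{major}
u\le\psi'\ \text{ on }2B,\qquad \psi=u\ \text{ on }2B\setminus\textstyle\bigcup_i20B_i .
\end{equation}

Let $\mathcal Q$ be the family of rich cubes that meet $\overline B$ and have $r_Q\le r/L$, and let $E$ be
its union. Let $L_1$ be a large constant. If $\eta_2$ is small in terms of $L_1$ and $\eta_0$, then
\eqref{mass} has two consequences for $Q\in\mathcal Q$. First, $L_1r_Q\le r$, because $3B$ is not heavy.
Second, $B_{L_1r_Q}(x)$ is heavy for all $x\in B_Q$. By \eqref{heavy}, for a suitable $L_1$,
\begin{equation}\label{cover}
C_1d\,r_Q^\alpha\le g\quad\text{on }B_Q,\qquad Q\in\mathcal Q .
\end{equation}
In particular $E\subset\bigcup_i20B_i$. This fixes $\eta_2$.

\smallskip\noindent{\bf Step 2:} We construct a competitor. Apply Proposition \ref{solver} on $B$, rescaled,
with $\omega\equiv\eta_1$, the field $F\chi_{E^c}$, the boundary datum $\psi$, the measure
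$f=\mu|_{\Sigma\cap B}$, and $v=u$. For small $r$ its hypotheses hold, by \eqref{small} and \eqref{Sigma}.
Call the solution $w_0$. In the original variables, the term with $\theta$ in \eqref{weq} is supported in
$\{|F|>\eta_1r^{1-s}\}$. For small $r$ this set is essentially disjoint from $\Sigma$, so the last two
terms of \eqref{weq} add up to at least $-\mu$. Hence $w_0$ is a supersolution in $B\cap\{w_0<u\}$ with
datum $-\dv(F\chi_{E^c})-\mu$, and $[w_0]_\alpha\le d/2$.

Let $w\le w_0$ be given by Proposition \ref{glue}. By \eqref{depth}, \eqref{major} and \eqref{cover}, we
have $w\ge\psi'\ge u$ on $\partial B$. For $\tau>0$ put $\widetilde u=\min\{u,w+\tau\}$ in $B$ and
$\widetilde u=u$ elsewhere. Then $\widetilde u=u$ near $\partial B$ and on $P$, and $\widetilde u$ is a
supersolution by Lemma \ref{basic}(b).

We check that $[\widetilde u]_\alpha\le N$. It suffices to bound $\widetilde u(y)-\widetilde u(x)$ from
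above when $x\in B$ and $\widetilde u(x)=w(x)+\tau$. Let $C_3=1+C_2d$.
\begin{itemize}
\item If $y\in B$, we use $[w]_\alpha\le C_3$.
\item If $y\in2B\setminus B$, take $z\in\partial B$ on the segment $[x,y]$. From $u(y)\le\psi'(y)$ and
$\psi'(z)\le w(z)$ we get $u(y)-w(x)\le C_3|x-y|^\alpha$.
\item If $y\notin2B$, then $|x-y|\ge r$, and $u(y)-u(x_0)\le\frac N2|x-y|^\alpha$ because $x_0\in Y$.
Passing through a point of $\partial B$ as before, we get $u(x_0)-w(x)\le2C_3r^\alpha$.
\end{itemize}
So $[\widetilde u]_\alpha\le N$ if $N\ge N_0:=4C_3$. By minimality, $\widetilde u=u$ for every $\tau>0$.
Therefore $w_0\ge w\ge u$ in $B$.

\smallskip\noindent{\bf Step 3:} We compare the fluxes of $w_0$ and $u$. Recall that $\beta=0$ on
$\{w_0>u\}$, while $\nabla w_0=\nabla u$ a.e.\ on $\{w_0=u\}$. Hence $\beta|\nabla w_0|^q\le|\nabla u|^q$ in
$B$. Put $Z=\cA(x,\nabla w_0)-\cA(x,\nabla u)$. From \eqref{weq} and the definition of $\nu_u$,
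\begin{equation}\label{flux}
\nu_u-\dv(Z+F\chi_E)\le\mu|_{B\setminus\Sigma}\quad\text{in }B .
\end{equation}
Let $\xi\in C_0^\infty(B)$ satisfy $\chi_{\frac12B}\le\xi\le1$, and put
\[
T=\min\Big\{1,\frac{(w_0-u-\tau)_+}\tau\Big\},\qquad
\zeta_k=\min_{i\le k}\ \min\Big\{1,\frac{{\rm dist}(\cdot,20B_i)}{20\rho_i}\Big\},
\]
with $\zeta_k=1$ if there is no ball $B_i$. By \eqref{major}, the compact set
$\partial B\cap\{w_0-u\ge\tau\}$ is covered by finitely many of the balls $20B_i$. So for large $k$ the
function $\varphi=\zeta_k(\xi+(1-\xi)T)$ has compact support in $B$. It equals $1$ on
$\frac12B\setminus\mathcal E_r$.

Test \eqref{flux} with $\varphi$, and note that $Z\cdot\nabla T\ge0$. As $k\to\infty$ we have
$\zeta_k\to0$ on $E$. As $\tau\to0$ we have $(1-T)Z\to0$ a.e. Taking the limits in this order, we obtain
\[
\nu_u(\tfrac12B\setminus\mathcal E_r)\le\mu(B\setminus\Sigma)+\sup_k\int_B(|Z|+|F|)|\nabla\zeta_k| .
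\]
The gradients $\nabla\zeta_k$ vanish outside $\bigcup_i40B_i\subset\mathcal E_r\cap4B$. We use the Morrey
bound for $\nabla w_0$, and Young's inequality for $\nabla u$ and $F$. The last integral is then at most
\[
C\sum_i\rho_i^{n-s}+C\mathfrak m(\mathcal E_r\cap4B)\le C\eta_2^{-1}\mathfrak m(\mathcal E_r\cap4B).
\]
This is \eqref{local}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dense}}]
Let $X_0$ be the set of supersolutions in $C^\alpha(\overline\Om)$ that vanish on $\partial\Om$, and let
$X$ be its closure in $C(\overline\Om)$. By Lemma \ref{basic}(c), $X$ consists of supersolutions. By the
same lemma and Fatou's lemma, for $0\le\zeta\in C_0^\infty(\Om)$ the functional
\[
J_\zeta(u)=\int\zeta\,d\nu_u=\int\big(\cA(x,\nabla u)\cdot\nabla\zeta-\zeta|\nabla u|^q\big)dx
-\langle\sigma,\zeta\rangle
\]
is nonnegative and upper semicontinuous on $X$. We show that the open set $\{J_\zeta<\epsilon\}$ is dense
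for every $\epsilon>0$.

Let $u_0\in X_0$, $0<\epsilon'\le1$, and $N\ge\max\{N_0,[u_0]_\alpha\}$. Let $P$ be the union of
$\partial\Om$ and a finite set. We take the finite set so dense that $\|u-u_0\|_\infty\le\epsilon'$ whenever
$[u]_\alpha\le N$ and $u=u_0$ on $P$. The supersolutions with these two properties form a nonempty compact
subset of $X_0$. Let $u$ minimize $\int_\Om u$ over this set. By Lemma \ref{perron}, $\nu_u(Y)=0$.

Let $x\in{\rm supp}\,\zeta\setminus(P\cup Y)$. There is $y$ with $|u(y)-u(x)|>\frac N4\rho^\alpha$, where
$\rho=|x-y|$. Since $\|u\|_\infty\le\|u_0\|_\infty+1$, we have $\rho^\alpha\le C/N$. So for large $N$ the
ball $B_{2\rho}(x)$ lies in a fixed compact subset of $\Om$. With $c^\alpha=1/16$, the means of $u$ over
$B_{c\rho}(x)$ and $B_{c\rho}(y)$ differ by at least $N\rho^\alpha/8$. Poincar\'e's inequality gives
\[
\int_{B_{2\rho}(x)}|\nabla u|^q\ge c'N^q\rho^{n-s}.
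\]
Finite sets have zero content, since $s<n$. By Vitali's lemma and Lemma \ref{basic}(a),
\[
\mathcal H^{n-s}_\infty({\rm supp}\,\zeta\setminus Y)\le CN^{-q},
\]
with $C$ independent of $N$ and $P$. Lemma \ref{basic}(d) now gives $J_\zeta(u)<\epsilon$ for large $N$.

Take cut-off functions $\zeta_j$ increasing to $1$ on $\Om$. By Baire's theorem,
$\bigcap_j\{J_{\zeta_j}<1/j\}$ is dense in $X$. Its elements have zero defect, so they solve \eqref{Ric}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Theorem \ref{super} provides a supersolution to which Theorem \ref{dense} applies.
\end{proof}

\end{document}
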